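\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\epsilon}

\title{Convergence in law of the maximum of a branching random walk\\ in time-inhomogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the maximal displacement of a branching random walk whose reproduction law at time $k$ depends smoothly on $k/n$. Mallein showed that $M_n=nv^*+l^*n^{1/3}+o(n^{1/3})$. We prove that $M_n$ is tight around its median, which gives the conjecture of Fang and Zeitouni for these processes. In the non-lattice case it converges in law to a randomly shifted Gumbel variable. No monotonicity of the environment is assumed. For non-degenerate environments we compute the centring: $M_n-nv^*-l^*n^{1/3}+c^*\log n$ converges in law, for an explicit constant $c^*$. Each excursion of the optimal path into the bulk of the process contributes to $c^*$.
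\end{abstract}

\section{Introduction}

In a \emph{time-inhomogeneous branching random walk} of length $n$, one ancestor sits at the origin at time $0$. At time $k\le n$, each individual is replaced by its children, whose displacements form an independent point process with law $\calL(k/n)$. We study the position $M_n$ of the rightmost individual at time $n$.

When $\calL$ is constant, $M_n$ grows linearly with a logarithmic delay \cite{ABR,HS}, and A\"id\'ekon \cite{Aid} proved that it converges in law after centring. Fang and Zeitouni \cite{FZ1} introduced environments that vary at the macroscopic scale. For piecewise constant environments $M_n$ is known up to $O(1)$ \cite{Mal2,Oui}; see \cite{CL} for limit laws when there are two pieces.

Smooth environments behave differently. Fang and Zeitouni \cite{FZ2} found a delay of order $n^{1/3}$ for branching Brownian motion with decreasing variance. They conjectured, in the form recorded in \cite{Mal}, that in general $M_n-nv^*-g(n)$ is tight for some $g$ with
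\[
-\infty<\liminf n^{-1/3}g(n)\le\limsup n^{-1/3}g(n)\le0 .
\]
For general reproduction laws, Mallein \cite[Theorem 1.3]{Mal} proved that $M_n=nv^*+l^*n^{1/3}+o(n^{1/3})$ in probability, under two Riemann-integrability assumptions on the optimal path, and left tightness open. The tightness criteria of \cite{BZ,Fang} require further assumptions on the tails of the displacements.

Finer results concern Gaussian motion and special variance profiles. For branching Brownian motion with strictly decreasing variance, Nolen, Roquejoffre and Ryzhik \cite{NRR1} reached the precision $O(\log n)$, and Maillard and Zeitouni \cite{MZ} the precision $O(1)$. The latter also obtained convergence in law up to an unidentified bounded shift, and asked whether this shift can be removed. Bovier and Hartung \cite{BH} treated the opposite, weakly correlated, regime.

We prove here tightness and convergence in law for general reproduction laws and non-monotone environments. For non-degenerate environments we obtain convergence around an explicit centring. This includes the discrete-time version of the question of Maillard and Zeitouni.

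Our proofs work with the recursion satisfied by the law of the maximum, and several tools are borrowed. The tilting along the optimal path comes from \cite{Mal}, and the expansion in Airy eigenfunctions from \cite{MZ}. Supersolutions and a conserved first moment were used for the homogeneous Fisher--KPP equation in \cite{HNRR,NRR2}, and integration of that equation over the whole line in \cite{BBD}. The equation $\dot A=A(c+c'\log A)$ met below is the analytic counterpart of Neveu's branching process in \cite{BBS,MS}. We identify travelling waves as in \cite{LS}, and Lemma \ref{lem:entropy} adapts the entropy criterion for the Liouville property \cite{KV}.

\paragraph*{Notation}
The letters $c,C$ denote positive constants that do not depend on $n$ and may change between lines. We write $r=n^{1/3}$, $x_\pm=\max(\pm x,0)$, and $\|\cdot\|_1$ for the norm of $L^1(\R)$. Integer parts are omitted. For functions of the macroscopic time, a subscript $k$ means evaluation at $k/n$: thus $\theta_k=\theta(k/n)$ and $\kappa_k(p)=\kappa(k/n,p)$. The zeros of the Airy function $\Ai$ are $0>\alpha_1>\alpha_2>\cdots$. References to \cite{Mal} follow the numbering of its arXiv version.

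\subsection{Branching random walk notation}

We write $|v|$ and $V(v)$ for the generation and the position of an individual $v$, and $L(t)$ for a point process with law $\calL(t)$. We assume that
\begin{equation}\label{A1}
\P(L(t)=\emptyset)=0,\qquad \exists x:\ \inf_t\P(\#\{\xi\in L(t):\xi\ge x\}\ge2)>0,\qquad (\max L(t))_{t}\text{ is tight}.
\end{equation}
The first two conditions are those of \cite{Mal}. The third one controls the first few generations. It holds as soon as $\calL$ is continuous, or the Laplace transform of $L(t)$ is finite and jointly continuous up to the parameter $0$.

For $p>0$ we set
\[
\kappa(t,p)=\log\E\sum_{\xi\in L(t)}e^{p\xi},\qquad h(t,p)=p\kappa'(t,p)-\kappa(t,p),
\]
where primes are derivatives in $p$. We assume that $D=\{\kappa<\infty\}$ is open, that $\kappa$ and $\kappa'$ are $\mathcal C^1$ on $D$, and that $h(t,\bar\theta(t))=0$ for a continuous function $\bar\theta$ with graph in $D$. Then $\kappa''>0$, and $h'=p\kappa''$.

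We call $\calL(t)$ \emph{non-lattice} if its intensity is not carried by a set $x+y\mathbb Z$. Continuity of $\calL$ means continuity in law for the vague topology.

\subsection{The optimization problem}

By \cite[Proposition 1.1]{Mal}, under the assumptions of that paper, the optimal path is described by a function $\theta$ with the following properties. We take them as a hypothesis:
\begin{equation}\label{A2}
\begin{gathered}
\theta\text{ is positive, non-decreasing and Lipschitz, with graph in }D,\\
K(t):=\int_0^th(s,\theta(s))\,ds\le0,\qquad K(1)=0,\qquad\int_0^1K\,d\theta=0 .
\end{gathered}
\end{equation}
In particular $\theta(0)\le\bar\theta(0)$. We set $a(t)=\kappa'(t,\theta(t))$, $\sigma(t)^2=\kappa''(t,\theta(t))$ and
\[
\lambda=-\frac{\alpha_1}{2^{1/3}}(\dot\theta\sigma)^{2/3},\qquad v^*=\int_0^1a(t)\,dt,\qquad l^*=-\int_0^1\frac{\lambda(t)}{\theta(t)}\,dt .
\]
Finally we assume that, for some $\beta>0$,
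\begin{equation}\label{A3}
\sup_t\E\Big[\Big(\sum_{\xi\in L(t)}e^{\theta(t)\xi}\Big)^{1+\beta}\Big]<\infty .
\end{equation}
The case $\beta=1$ is assumed in \cite{Mal}.

Fix $t$ with $\theta=\theta(t)\le\bar\theta(t)$, and let $s=\kappa(t,\theta)/\theta$. In the homogeneous branching random walk with law $\calL(t)$, define
\[
Z(t)=\lim_{j\to\infty}\sum_{|v|=j}e^{\theta(V(v)-sj)}\ \text{ if }\theta<\bar\theta(t),\qquad
Z(t)=\lim_{j\to\infty}\sum_{|v|=j}(sj-V(v))e^{\theta(V(v)-sj)}\ \text{ if }\theta=\bar\theta(t).
\]
These limits exist and belong to $(0,\infty)$ a.s. \cite{Big,BK,Aid}, and $Z(t)$ has the law of $\sum_\xi e^{\theta(\xi-s)}Z_\xi$ with independent copies $Z_\xi$. In the first case $\E Z(t)=1$. In the second case $\sum_{|v|=j}e^{\theta(V(v)-sj)}\to0$ a.s.

\subsection{Asymptotic of the maximal displacement}

\begin{theorem}[Tightness and limit law]\label{thm:general}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}.
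\begin{enumerate}
\item There is a sequence $g(n)=l^*n^{1/3}+o(n^{1/3})$ such that $M_n-nv^*-g(n)$ is tight.
\item If $\calL(0)$ is non-lattice and $\calL$ is continuous at $0$, then $g$ can be chosen so that
\[
\forall y\in\R,\qquad\lim_{n\to\infty}\P(M_n\le nv^*+g(n)+y)=\E\exp\big(-Z(0)e^{-\theta(0)y}\big).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed here on the regularity of $\dot\theta$ or of the set $\{K=0\}$. The finer behaviour of $g$ depends on this set. We call the environment \emph{non-degenerate} if the following hold.
\begin{itemize}
\item $\kappa$ is $\mathcal C^3$ on $D$.
\item $\{K=0\}$ is the union of $\{0,1\}$ and of finitely many (possibly no) disjoint closed intervals of positive length, the \emph{contact intervals}, on which $\dot{\bar\theta}>0$.
\item If $t\in\{0,1\}$ belongs to no contact interval, then $\theta(t)\neq\bar\theta(t)$.
\end{itemize}
On a contact interval, $\theta=\bar\theta$. The connected components of $\{K<0\}$ are called \emph{gaps}. On a gap $G=(t_1,t_2)$ the function $\theta$ is a constant $\theta_G$. We set
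\[
\gamma_G=\begin{cases}1/6&\text{if }0<t_1<t_2<1,\\-1/6&\text{if }0=t_1<t_2<1,\\5/6&\text{if }0<t_1<t_2=1,\\1/2&\text{if }G=(0,1),\end{cases}
\qquad\text{and}\qquad
c^*=\frac{\ind{\theta(1)=\bar\theta(1)}}{\theta(1)}+\sum_G\frac{\gamma_G}{\theta_G}.
\]

\begin{theorem}[Explicit centring]\label{thm:explicit}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Suppose that the environment is non-degenerate, that $\calL$ is continuous, and that every $\calL(t)$ is non-lattice. There exists $C^*\in(0,\infty)$ such that
\[
\forall y\in\R,\qquad\lim_{n\to\infty}\P\big(M_n\le nv^*+l^*n^{1/3}-c^*\log n+y\big)=\E\exp\big(-C^*Z(0)e^{-\theta(0)y}\big).
\]
\end{theorem}

\begin{remark}
For binary branching with centred Gaussian steps of variance $\sigma(t)^2$, the set $\{K=0\}$ is where $\int_0^t\sigma^2$ touches its concave hull. If $\dot\sigma<0$ there is no gap and $c^*=1/\theta(1)$, in agreement with \cite{MZ}. If the only gap is $(0,1)$ then $c^*=1/(2\theta(0))$, in agreement with \cite{BH}. To our knowledge the other three values of $\gamma_G$ are new. We do not obtain a closed formula for $C^*$, nor for $g(n)$ beyond the second order in degenerate environments.
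\end{remark}

Section \ref{sec:rw} relates the law of $M_n$ to a random walk. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Section \ref{sec:contact} treats the contact intervals. Section \ref{sec:gaps} treats the gaps and completes the proof of Theorem \ref{thm:explicit}.

\section{The many-to-one lemma and random walk estimates}\label{sec:rw}

By H\"older's inequality, interpolating between \eqref{A3} and the finiteness of $\kappa$, we may decrease $\beta\in(0,1)$ and choose $\eta>0$ so that
\begin{equation}\label{moment}
\E\Big[\Big(\sum_{\xi\in L(t)}e^{p\xi}\Big)^{1+\beta}\Big]\le C\quad\text{if }|p-\theta(t)|\le\eta,\text{ or if }t\le\eta\text{ and }\theta(0)-\eta\le p\le\bar\theta(0).
\end{equation}

\subsection{The recursion}

Let $F_k(z)$ be the probability that an individual at the origin at time $k$ has a descendant in $(z,\infty)$ at time $n$. Then $F_0(z)=\P(M_n>z)$, $F_n(z)=\ind{z<0}$ and $F_{k-1}=Q_kF_k$, where
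\[
Q_kf(z)=1-\E\prod_{\xi\in L_k}(1-f(z-\xi)),\qquad\text{with linear part}\qquad\bar Q_kf(z)=\E\sum_{\xi\in L_k}f(z-\xi).
\]
The operator $Q_k$ is monotone. Given bounded numbers $\delta_1,\dots,\delta_n$, we set
\begin{gather*}
m_k=\sum_{i>k}(a_i-\delta_i),\qquad e_k=\sum_{i>k}h_i(\theta_i)-\tfrac12h_n(\theta_n),\\
u_k(y)=F_k(m_k+y),\qquad w_k(y)=e^{e_k+\theta_ky}u_k(y).
\end{gather*}
The trapezoidal rule for Lipschitz functions gives, uniformly in $k$,
\begin{equation}\label{ek}
e_k=-nK(k/n)-\tfrac12h_k(\theta_k)+o(1),\qquad\sum_{i\le n}a_i=nv^*+\tfrac12(a(1)-a(0))+o(1).
\end{equation}

Let $X_k$ be independent variables with $\E f(X_k)=\E\sum_{\xi\in L_k}f(a_k-\xi)e^{\theta_k\xi-\kappa_k(\theta_k)}$. They are centred, with variance $\sigma_k^2$ and uniform exponential moments. Under $\P_{k,y}$, $(S_j)_{j\ge k}$ is the walk with $S_k=y$ and steps $Y_j=X_j-\delta_j$. We put
\[
U_k(y)=\theta_{k+1}\delta_{k+1}-(\theta_{k+1}-\theta_k)y,\qquad\Pi_j=\exp\sum_{i=k}^{j-1}U_i(S_i),
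\]
and $N_k(y)=e^{e_k+\theta_ky}(\bar Q_{k+1}F_{k+1}-Q_{k+1}F_{k+1})(m_k+y)\ge0$.

\begin{lemma}[Many-to-one lemma]
For any stopping time $\tau$ with values in $[k,n]$,
\begin{equation}\label{FK}
w_k(y)+\E_{k,y}\Big[\sum_{j=k}^{\tau-1}\Pi_jN_j(S_j)\Big]=\E_{k,y}[\Pi_\tau w_\tau(S_\tau)].
\end{equation}
If $u_{k+1}(y)\le Be^{-py}$ for all $y$, where $|p-\theta_{k+1}|\le\eta$, then for all $b\in[0,\beta]$
\begin{equation}\label{N}
N_k(y)\le Ce^{e_k+\theta_ky}(Be^{-py})^{1+b}.
\end{equation}
\end{lemma}

\begin{proof}
The definitions give $w_k(y)+N_k(y)=e^{U_k(y)}\E w_{k+1}(y+Y_{k+1})$, and iterating yields \eqref{FK}. For $x_i\in[0,1]$ with sum $x$ we have $0\le x-1+\prod(1-x_i)\le\min(x,x^2)\le x^{1+b}$. Hence \eqref{N} follows from \eqref{moment}.
\end{proof}

The lemma applies equally to solutions of the recursion with another terminal condition. Taking $p=\theta_{k+1}$, we see that if $w_{k+1}\le B$, and if $y\ge0$ or $\theta_k=\theta_{k+1}$, then
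\begin{equation}\label{N2}
N_k(y)\le CB^{1+b}e^{-b(e_k+\theta_ky)}.
\end{equation}

\begin{lemma}\label{lem:stab}
Suppose that $k/n\to t$, that $\calL$ is continuous at $t$, and that $(t,p)\in D$. Let $f_n$ be non-increasing, with $0\le f_n(y)\le\min(1,Ce^{-py})$ and $f_n\to f$ a.e. Then $Q_kf_n$ and $\bar Q_kf_n$ converge a.e.\ to the corresponding transforms of $f$ for the law $\calL(t)$.
\end{lemma}

\begin{proof}
As $D$ is open, the points outside $[-x,x]$ contribute at most $C_ze^{-cx}$ to the value at $z$. The number of points in $[-x,x]$ is uniformly integrable by \eqref{A3}. For a.e.\ $z$, almost surely no $z-\xi$ with $\xi\in L(t)$ is a discontinuity of $f$. We conclude by Skorokhod's representation.
\end{proof}

The functions being monotone, the same holds after a convergent translation.

\subsection{Two random walk estimates}

We use Stone's local limit theorem \cite{Sto} in the following form. Let $\calL(t)$ be non-lattice for $t$ in a compact set $I$. Let $\Sigma$ be a sum of $m\to\infty$ independent variables distributed as the $X_k$, with times within $o(1)$ of $I$ and tilts within $o(1)$ of $\theta_k$. If $\mathfrak g$ is the Gaussian density with the mean and variance of $\Sigma$, then for each $\eps>0$, uniformly in $x$,
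\begin{equation}\label{LLT}
\P(\Sigma\in[x,x+\eps])=\eps\,\mathfrak g(x)+o(m^{-1/2}).
\end{equation}
The usual Fourier proof applies. Indeed the tilted laws depend continuously on $(t,p)\in D$, so their characteristic functions are eventually bounded by $e^{-c\zeta^2}$ on each compact set of frequencies $\zeta$.

Let $f\ge0$ be such that $e^{-py}f(y)$ is non-increasing, as is $w_k$ with $p=\theta_k$. On an interval of length $\eps$, $f$ is bounded above and below by $e^{\pm2p\eps}$ times its averages over the neighbouring intervals. Therefore
\begin{equation}\label{LLT2}
\E f(\Sigma)=\int\mathfrak gf+o(m^{-1/2})\|f\|_1 .
\end{equation}

Next, for small $\mu>0$, let $\varrho(y)=\min(e^{-\mu y},\Lambda)$. If $\Lambda$ is large and $|\delta_j|$ is small, then $\E\min(e^{-\mu Y_j},\Lambda)\ge1+c$. Consequently
\begin{equation}\label{rho}
\forall y\ge0,\qquad\E\varrho(y+Y_j)\ge(1+c)\varrho(y).
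\end{equation}

\begin{lemma}[Gambler's ruin]\label{lem:strip}
Let $\ell$ be large, $0\le y\le\ell$, and $|\delta_j|\le C\ell^{-2}$ for $k<j\le k'$. Let $\tau$ be the minimum of $k'$ and the exit time of $[0,\ell]$. Under $\P_{k,y}$,
\[
\E\sum_{j<\tau}e^{-\mu S_j}\le C,\quad\E\,\mathrm{dist}(S_\tau,[0,\ell])^2\le C,\quad\E(\tau-k)\le C(1+y)\ell,\quad|\E S_\tau-y|\le C .
\]
In particular $\E(S_\tau)_+\le y+C$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{rho} and optional stopping. By symmetry it also holds for $\ell-S_j$. A step from $x\in[0,\ell]$ leaves the interval by an amount whose second moment is at most $C(e^{-\mu x}+e^{-\mu(\ell-x)})$, which gives the second bound. Before $\tau$, the process $S_j(\ell-S_j)$ decreases in mean by at least $c$ at each step, so $c\,\E(\tau-k)\le y\ell+C\ell$. Finally $|\E S_\tau-y|\le C\ell^{-2}\E(\tau-k)$.
\end{proof}

\section{Tightness and convergence in law}\label{sec:general}

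In this section we take
\begin{equation}\label{delta}
\delta_k=r\int_{(k-1)/n}^{k/n}\frac{\lambda(t)}{\theta(t)}\,dt\in[0,Cr^{-2}],\qquad\text{so that}\qquad m_0=nv^*+l^*r+O(1).
\end{equation}
We first locate $M_n$ up to $o(r)$. We then prove tightness with a convex barrier, and identify the limit by an entropy argument.

\subsection{The second order}

\begin{lemma}\label{lem:crude}
We have $\max_k\sup_yw_k(y)\le e^{o(r)}$. Moreover, for all $\eps>0$, $n$ large and $k\le n/2$,
\[
F_k(m_k-2\eps r)\ge e^{-e_k-C\eps r},
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{j:\theta_{j+1}>\theta_j\}$ and $\mathcal I=[\eps r,2\eps r]$, and define
\begin{align*}
\bar\pi(k,k')&=\sup_y\E_{k,y}\big[\Pi_{k'};\ S_j\ge0\ \forall j\in\mathcal K\cap[k,k')\big],\\
\underline\pi(k,k')&=\inf_{y\in\mathcal I}\E_{k,y}\big[\Pi_{k'};\ S_j\ge0\ \forall j\in[k,k'],\ S_{k'}\in\mathcal I\big].
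\end{align*}
We claim that $\bar\pi(k,k')\le e^{o(r)}$ and $\underline\pi(k,n)\ge e^{-o(r)}$, uniformly in $k\le k'$ and in $k\le n/2$ respectively.

These quantities are submultiplicative and supermultiplicative. Cut $[0,n]$ into blocks of length $Tr^2$, with $T\ge1$. On any interval of length at most $2Tr^2$ we have $\bar\pi\le e^{CT}$. If the length is also at least $Tr^2$, Donsker's theorem gives $\underline\pi\ge e^{-C_\eps T}$. This handles incomplete blocks, which we merge with a neighbour.

Let $t$ be a Lebesgue point of $\dot\theta$. Consider the block containing $nt$, and rescale time by $r^2$ and space by $r$. The walk converges to a Brownian motion $B$ of variance $\sigma(t)^2$, and $\sum\theta_j\delta_j\to\lambda(t)T$. The measure with mass $r(\theta_{j+1}-\theta_j)$ at time $j$ converges to $\dot\theta(t)ds$. In particular $\mathcal K$ becomes dense if $\dot\theta(t)>0$. Hence, on this block,
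\begin{align*}
\limsup\bar\pi&\le e^{\lambda(t)T}\sup_x\E_x\big[e^{-\dot\theta(t)\int_0^TB};\ B\ge0\big],\\
\liminf\underline\pi&\ge e^{\lambda(t)T}\inf_{x\in[\eps,2\eps]}\E_x\big[e^{-\dot\theta(t)\int_0^TB};\ B\ge0,\ B_T\in[\eps,2\eps]\big].
\end{align*}
The supremum and the infimum both equal $e^{-\lambda(t)T+o(T)}$ as $T\to\infty$. This is \cite[Lemma 2.3]{Mal} if $\dot\theta(t)>0$, and is elementary otherwise. Now $r^{-1}$ times a sum over the blocks is asymptotically $T^{-1}$ times an integral over $t$. The claim follows by applying Fatou's lemma to $(\log\bar\pi)_+$ and $(\log\underline\pi)_-$, and then dominated convergence as $T\to\infty$.

If $j\in\mathcal K$ then $K$ vanishes somewhere in $[j/n,(j+1)/n]$. So $e_j=O(1)$, and $w_j\le C$ on $(-\infty,0)$. Stopping \eqref{FK} at the first $j\in\mathcal K$ with $S_j<0$, or at $n$, gives $w_k\le Cne^{o(r)}$.

For the lower bound, let $\underline w$ solve the recursion with terminal condition $e^{-\eps r}\mathbf 1_{\mathcal I}$, the solution being set to $0$ on $(-\infty,0)$ after each step. Then $\underline u_k\le u_k(\cdot-3\eps r)$ and $\underline w_k\le e^{-\eps r+o(r)}$. As $e_k\ge-C$, \eqref{FK} and \eqref{N2} give
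\[
\underline w_k(\eps r)\ge e^{-\eps r}\underline\pi(k,n)-ne^{-(1+\beta)\eps r+o(r)}\ge e^{-2\eps r}.\qedhere
\]
\end{proof}

We write $x_j(p)=\sum_{i\le j}\kappa_i'(p)$ and $H_j(p)=\sum_{i\le j}h_i(p)$. Note that $dH_j=p\,dx_j$.

\begin{lemma}\label{lem:many}
Let $\theta(0)-\eta\le p_1<\bar p<\bar\theta(0)$. There exist $\varepsilon>0$ and $c_0\in(0,1/2)$ such that, if $F_0(z)\le c_0$, then for all $1\le j\le\varepsilon n$ and $p\in[p_1,\bar p]$,
\[
F_j\big(z-x_j(p)+C\sqrt j\big)\le\exp\big(H_j(p)+C\sqrt j\big).
\]
\end{lemma}

\begin{proof}
Let $W_j=\sum_{|v|=j}\exp(pV(v)-\sum_{i\le j}\kappa_i(p))$. The function $\kappa(0,p)/p$ is strictly decreasing on $[p_1,\bar\theta(0)]$. Hence, for small $b$ and $\varepsilon$, we have $\kappa_i((1+b)p)\le(1+b)\kappa_i(p)-c$ for $i\le\varepsilon n$. By the von Bahr--Esseen inequality and \eqref{moment}, $\E|W_{j+1}-W_j|^{1+b}\le Ce^{-cj}$. So $W_j$ is bounded in $L^{1+b}$.

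By Chebyshev's inequality for the tilted walk, the part of $W_j$ coming from $|V(v)-x_j(p)|\le C\sqrt j$ has mean at least $1/2$. It therefore exceeds $1/4$ with probability at least $3c_0$, for some $c_0>0$. On this event at least $e^{-H_j(p)-C\sqrt j}$ individuals lie above $x_j(p)-C\sqrt j$. If the stated inequality failed, we would get $F_0(z)\ge3c_0(1-e^{-1})>c_0$.
\end{proof}

\subsection{Tightness}

Let $z_k=\inf\{z:F_k(z)\le1/2\}$.

\begin{proposition}\label{prop:tight}
The sequence $M_n-z_0$ is tight, $z_0=m_0+o(r)$, and $z_k-z_0=O(1)$ for each fixed $k$. For every $p\in(0,\theta(0))$ there is $C_p$ such that, for each fixed $k$ and $n$ large,
\begin{equation}\label{tail}
\forall y\in\R,\qquad F_k(z_k+y)\le C_pe^{-py}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta(0)-\eta\le p_1<p_\infty<\theta(0)$, and fix $p^+>\bar\theta(0)$ with $(0,p^+)\in D$. Choose $\bar p<\bar\theta(0)$ so close to $\bar\theta(0)$ that $\bar p>p_\infty$ and
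\[
h(0,\bar p)+(p^+-\bar p)\big(\kappa'(0,\bar p)-\kappa'(0,p_\infty)\big)>0 .
\]
Take $\varepsilon$ and $c_0$ from Lemma \ref{lem:many}. We decrease $\varepsilon$ so that this inequality, and the finiteness of $\kappa(t,p^+)$, persist for $t\le\varepsilon$. Let $\zeta_k=\inf\{z:F_k(z)\le c_0\}$.

\emph{Location of $\zeta_0$.} Lemma \ref{lem:crude} gives $\zeta_0\le m_0+o(r)$. Conversely, let $k=A\eps r$ with $A$ a large constant. We have $H_k(p_1)\le-e_k-ck+C$. Lemmas \ref{lem:many} and \ref{lem:crude} then give
\[
F_k(\zeta_0+Ck)\le e^{-e_k-ck/2}<F_k(m_k-2\eps r).
\]
Thus $\zeta_0\ge m_0-C\eps r$ for every $\eps$, and $\zeta_0=m_0+o(r)$.

\emph{Right tail.} Set $J=\varepsilon n$, $p_i=p_\infty-(p_\infty-p_1)i^{-1/8}$, and define the barrier $x^\circ_j=\sum_{i\le j}\kappa_i'(p_i)$. Let $\hat p_j\in[p_1,p_\infty]$ solve $x_j(\hat p_j)=x_j^\circ$, and put $H^\circ_j=\sum_{i\le j}h_i(p_i)$. Then
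\begin{equation}\label{gain}
H_j^\circ-H_j(\hat p_j)=\sum_{i\le j}\int_{\hat p_j}^{p_i}(p-\hat p_j)\kappa_i''(p)\,dp\ge c\sum_{i\le j}(p_i-\hat p_j)^2\ge cj^{3/4}-C .
\end{equation}
We claim that for $1\le j\le J$ and $x\ge x_j^\circ$,
\begin{equation}\label{over}
F_j(\zeta_0-x)\le\exp\big(H_j(\hat p_j)+p^+(x-x_j^\circ)+C\sqrt j\big).
\end{equation}
If $x+C\sqrt j\le x_j(\bar p)$, this follows from Lemma \ref{lem:many} and $dH_j=p\,dx_j$. Otherwise, after enlarging $C$, the exponent is at least $H_j(\bar p)+(p^+-\bar p)(x_j(\bar p)-x_j^\circ)$. This is non-negative by the choice of $\bar p$.

Fix $y\ge0$, and stop each line of descent the first time that $V(v)-y>x^\circ_{|v|}$. Let $\Sigma_j$ be the mean of $\sum e^{p_j(V(v)-y-x_j^\circ)}$ over the unstopped individuals of generation $j$, with $p_0=p_1$. Since $p_j$ is non-decreasing, $\Sigma_j\le e^{-h_j(p_j)}\Sigma_{j-1}$. Hence $\Sigma_j\le e^{-p_1y-H_j^\circ}$.

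We bound $F_0(\zeta_0+y)$ by a union bound over the stopped individuals and the unstopped ones of generation $J$. By \eqref{over} and \eqref{gain}, the former contribute at most
\[
C\sum_{j\le J}\Sigma_{j-1}e^{H_j(\hat p_j)+C\sqrt j}\le Ce^{-p_1y}\sum_{j\ge1}e^{C\sqrt j-cj^{3/4}}\le Ce^{-p_1y}.
\]
For the latter, Lemma \ref{lem:crude} and $\zeta_0=m_0+o(r)$ give
\[
F_J(\zeta_0-x)\le\exp\Big(\sum_{i\le J}h_i(\theta_i)+\theta_J\Big(x-\sum_{i\le J}a_i\Big)+Cr\Big).
\]
As $\theta_J\ge p_J$, they contribute at most
\[
\exp\Big(-p_1y-\sum_{i\le J}\int_{p_i}^{\theta_i}(\theta_J-p)\kappa_i''(p)\,dp+Cr\Big)\le e^{-p_1y-cn}.
\]
Thus $F_0(\zeta_0+y)\le Ce^{-p_1y}$. The same proof, with the same constants, applies to the process started at a fixed generation $k$, once $n$ is large.

\emph{Left tail.} For fixed $k$,
\[
c_0<F_0(\zeta_0-1)\le\E\sum_{|v|=k}F_k(\zeta_0-1-V(v))\le C_ke^{-p_1(\zeta_0-\zeta_k)},
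\]
so $\zeta_k\ge\zeta_0-C_k$. By \eqref{A1}, given $\eps$ and $N$, there are $k$ and $x$ such that generation $k$ has at least $N$ individuals above $-x$ with probability at least $1-\eps$. Then
\[
F_0(\zeta_k-1-x)\ge(1-\eps)\big(1-(1-c_0)^N\big),
\]
which proves tightness. The same inequality with $N=1$, available for every $k$, and the right tail bound give $\zeta_k\le\zeta_0+C_k$.

The tightness bound is again uniform in the starting generation. Hence $|z_k-\zeta_k|\le C$ for each fixed $k$ and $n$ large, and \eqref{tail} follows.
\end{proof}

This proves the first part of Theorem \ref{thm:general}, with $g(n)=z_0-nv^*$.

\subsection{Identification of the limit}

In this subsection $\theta=\theta(0)$ and $s=\kappa(0,\theta)/\theta$. We assume that $\calL(0)$ is non-lattice and that $\calL$ is continuous at $0$.

\begin{lemma}\label{lem:entropy}
Consider a sequence of systems, each consisting of an integer $J\to\infty$, times $t_1,\dots,t_J$ with $\max t_j\to0$, and non-increasing functions $g_0,\dots,g_J:\R\to[0,1]$ such that
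\begin{equation}\label{grec}
g_{j-1}(y)=1-\E\prod_{\xi\in L(t_j)}\Big(1-g_j\big(y+\kappa(t_j,\theta)/\theta-\xi\big)\Big).
\end{equation}
Assume that $g_0(0)>0$ and that $g_J(y)\le g_0(0)e^{-\theta y+o(J+|y|)}$ uniformly in $y$. Then
\[
\liminf g_0(x)/g_0(0)\ge e^{-\theta x}\qquad\text{for all }x\ge0.
\]
If all $t_j=0$ and $g_{-1}$ is defined by \eqref{grec}, then also $\liminf g_{\pm1}(0)/g_0(0)\ge1$.
\end{lemma}

\begin{proof}
We define a Markov chain with $y_0=0$. Given $y_{j-1}=y$, mark each point $y'=y+\kappa(t_j,\theta)/\theta-\xi$ independently with probability $g_j(y')$. Condition on having at least one mark, and let $y_j$ be a uniformly chosen marked point.

Write $\hat g_j(y)=e^{\theta y}g_j(y)$. Let $P_j$ be the kernel of the walk with steps $\kappa(t_j,\theta)/\theta-\xi$, under the intensity tilted by $\theta$. The chain has kernel
\[
q_j(y,y')\frac{\hat g_j(y')}{\hat g_{j-1}(y)}P_j(y,dy'),\qquad0\le q_j\le1 .
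\]
Let $\mathcal H_j$ be the mean relative entropy of its $j$-th step with respect to $P_j$, and $\mathcal H=\sum\mathcal H_j$. This is finite, since the path has density at most $e^{o(J+|y_J|)}$. We have
\[
\mathcal H+\sum_j\E|\log q_j(y_{j-1},y_j)|=\E\log\frac{\hat g_J(y_J)}{\hat g_0(0)}\le o(J+\E|y_J|).
\]
The entropy inequality gives $\E|y_J|\le C(J+\mathcal H)$, so the left-hand side is $o(J)$. There is therefore a window $[j,j+2m]$, with $m\to\infty$, whose steps contribute $o(1)$ to it.

By Pinsker's inequality, on this window the chain is within $o(1)$ in total variation of the walk $\tilde S$ with kernels $P$ started from $y_j$. Moreover both the density and the product of the $q$'s tend to $1$ in probability. Hence
\[
\hat g_{j+l}(\tilde S_{j+l})/\hat g_j(y_j)\to1\quad\text{in probability, for }l\in\{m-1,m,m+1\}.
\]
Put $i=j+m$, and fix $x\ge0$, $d\in\{-1,0,1\}$ and $\eps>0$. By \eqref{LLT}, conditionally on $y_j$, we can couple $y_i$ and $\tilde S_{i+d}$ so that $\tilde S_{i+d}-y_i-x\in[0,\eps]$ with probability tending to $1$. As $g_{i+d}$ is non-increasing and $\eps$ is arbitrary,
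\begin{equation}\label{flat}
g_{i+d}(y_i+x)/g_i(y_i)\ge e^{-\theta x}-o(1)\quad\text{in probability}.
\end{equation}

In each case of the statement, $\tilde g_l=g_{l+d}(\cdot+x)$ also solves \eqref{grec}. Let $\omega_l=\min(1,\tilde g_l/g_l)$, and retain a mark at $y'$ with probability $\omega_l(y')$. The probability that some mark is retained is at most $\tilde g_{l-1}(y)$. It is at least the probability that there is a mark and the chosen one is retained. So $\omega_l(y_l)$ is a supermartingale, and $\omega_0(0)\ge\E\omega_i(y_i)$. We conclude by \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, second part]
By Helly's theorem and Proposition \ref{prop:tight}, along a subsequence and for every fixed $j$,
\[
F_j(z_0-sj+y)\to g_j(y)\ \text{ a.e.},\qquad z_j-z_0+sj\to f_j\in\R,
\]
with $g_j$ right-continuous. By Lemma \ref{lem:stab}, $(g_j)$ solves \eqref{grec} with all $t_j=0$.

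We first apply Lemma \ref{lem:entropy} before the limit. For fixed $k$, take $J=\sqrt n$ and the functions
\[
y\mapsto F_{k+j}\Big(z_k-1+y-\sum_{i\le j}\kappa_{k+i}(\theta)/\theta\Big).
\]
For $j=J$, the argument is $m_{k+J}+y+Jh(0,\theta)/\theta+O(r)$, while $e_{k+J}=-Jh(0,\theta)+O(1)$. By Lemma \ref{lem:crude}, this function is at most $\exp(-\theta y+C|y|/\sqrt n+Cr)$. So Lemma \ref{lem:entropy} applies. Together with \eqref{tail}, it gives for all $p<\theta$ and $k\ge0$
\begin{equation}\label{twosided}
\tfrac12e^{-\theta(y-f_k+1)_+}\le g_k(y)\le C_pe^{-p(y-f_k)} .
\end{equation}

Next, for $p<\theta$ close to $\theta$, Lemma \ref{lem:many} with $z=z_0+C$ gives
\[
g_j\big(sj-j\kappa'(0,p)+C\sqrt j\big)\le e^{jh(0,p)+C\sqrt j},\qquad\text{where }h(0,p)<0 .
\]
Comparing with the lower bound in \eqref{twosided}, we obtain
\[
\limsup_j\theta f_j/j\le\kappa(0,\theta)-\kappa(0,p)-(\theta-p)\kappa'(0,p).
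\]
The right-hand side tends to $0$ as $p\uparrow\theta$, so $f_j\le o(j)$. The upper bound in \eqref{twosided} now yields $g_J(y)\le e^{-\theta y+o(J+|y|)}$ as $J\to\infty$.

We can thus apply Lemma \ref{lem:entropy} to $(g_j(y+\cdot))_{j\le J}$, for each $y$. This gives $g_1\ge g_0$ and $g_{-1}\ge g_0$. By monotonicity of the recursion, the first inequality implies $g_0\ge g_{-1}$. Hence $g_0=g_{-1}$. In other words, $f(t)=1-g_0(-\log t)$ solves
\[
f(t)=\E\prod_{\xi\in L(0)}f(te^{\xi-s}).
\]
The weights $e^{\xi-s}$ are non-lattice. The function $p\mapsto\E\sum e^{p(\xi-s)}$ equals $1$ at $\theta$, exceeds $1$ on $[0,\theta)$, and is finite at some point of $(0,\theta)$. Under these conditions, Alsmeyer, Biggins and Meiners \cite[Theorem 2.2]{ABM} prove the following: the non-increasing solutions with $f(0+)=1$ that take a value in $(0,1)$ are exactly the functions $\E\exp(-cZ(0)t^\theta)$, $c>0$.

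So $1-g_0(y)=\E\exp(-cZ(0)e^{-\theta y})$, and $c$ is determined by $g_0(0)=1/2$. The limit does not depend on the subsequence, and we take $g(n)=z_0-nv^*+\theta^{-1}\log c$.
\end{proof}

\section{The front along a contact interval}\label{sec:contact}

From now on we work under the assumptions of Theorem \ref{thm:explicit}. We add logarithmic terms to \eqref{delta}, as follows.
\begin{itemize}
\item On a gap $G=(t_1,t_2)$ we add $\gamma_G\log n/(\theta_Gn(t_2-t_1))$ to each $\delta_k$.
\item If $1$ belongs to a contact interval, we call $[k_*,n]$, with $k_*=n-r^2$, the \emph{final layer}. There we set $\ell_k^2=\ell_\circ^2+\sum_{i>k}\sigma_i^2$, for a large constant $\ell_\circ$, and add $3\theta_k^{-1}\log(\ell_{k-1}/\ell_k)$ to $\delta_k$.
\end{itemize}
By \eqref{ek}, there is a constant $C'$ such that
\begin{equation}\label{m0}
m_0=nv^*+l^*n^{1/3}-c^*\log n+C'+o(1).
\end{equation}

We follow $w_k$ backward in time, one piece after the other. We write the proofs as if the endpoints of the pieces were multiples of $1/n$. In general one step straddles each endpoint. It has $|U_k(y)|\le C(r^{-2}+|y|/n)$, and $U_k(y)\le Cr^{-2}$ for $y\ge0$. By \eqref{FK} and \eqref{N}, it changes neither the bounds nor the limits at scale $r$ that pass from one piece to the next.

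Fix a contact interval $[t_-,t_+]$, and let $k_\pm=nt_\pm$, except that $k_+=k_*$ if $t_+=1$. On this interval $e_k\to0$ uniformly, so $w_k(y)\le Ce^{\theta_ky}$. Let $R_k=(n\sigma_k^2/2\dot\theta_k)^{1/3}$. For $k_-\le k<k_+$ and $z=y/R_k$ we have
\begin{equation}\label{U}
U_k(y)=-\frac{\sigma_k^2}{2R_k^2}(\alpha_1+z)+O\big(r^{-5}(1+|z|)\big),\qquad R_k-R_{k+1}=O(r^{-2}).
\end{equation}
The functions $\psi_i(z)=\Ai(\alpha_i+z)/\Ai'(\alpha_i)$ satisfy $\psi_i''=(\alpha_i+z)\psi_i$, $\psi_i(0)=0$ and $\psi_i'(0)=1$. They form an orthonormal basis of $L^2(0,\infty)$, see \cite{VS}. We regard them as functions on $\R$, and set
\[
\phi^i_k(y)=R_k\psi_i(y/R_k),\qquad I_k^i=\int_\R w_k\phi_k^i,\qquad A_k=I^1_k/R_k^3 .
\]
We call $A_k$ the \emph{amplitude}. We shall check that each contact interval is entered with the property
\begin{equation}\label{entry}
\sup w_{k_+}\le Cr,\qquad\text{and $A_{k_+}$ converges to a positive limit.}
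\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $y\ge0$.
\begin{enumerate}
\item In the final layer, $w_k(y)\le C\min\big(1+y,\ \ell_k(1+y/\ell_k)^{-4}\big)$. This holds for any terminal condition with $w_n(y)\le y\ind{y\le\ell_\circ}$ on $[0,\infty)$, and $C$ does not depend on $\ell_\circ$.
\item Assume that $\sup w_{k_+}\le Cr$. For $k_-\le k\le k_+$,
\[
w_k(y)\le C\min\big(r,B_k(1+y)\big),\qquad\text{where }B_k=1+r(1+k_+-k)^{-1/2}.
\]
If $k\le k_+-r^2$, then also $w_k(y)\le Cr(1+y/r)^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build one supersolution for both cases.
\begin{itemize}
\item In case 1, let $s_k=\ell_k$, $f(z)=ze^{-z^2/2}$ and $\varpi=(\ell_k/\ell_{k+1})^3$. On $[0,\infty)$ we have $e^{U_k}\le\varpi e^{Cr^{-2}}$. The last factor has a bounded product over the layer, and we ignore it.
\item In case 2, let $s_k=R_k$, $f=\psi_1$ and $\varpi=e^{U_k(y)}$.
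\end{itemize}
Write $\mathcal P\varphi(y)=\varpi\,\E\varphi(y+Y_{k+1})$, $s=s_k$ and $z=y/s$.

Choose a smooth $\chi>0$, constant near $-\infty$, equal to $z^{-4}$ for large $z$, and with $\chi''(0)<-3\chi(0)$. On $[0,\infty)$, both functions
\[
\chi''+z\chi'+3\chi\qquad\text{and}\qquad\chi''-(\alpha_1+\min(z,4))\chi
\]
are at most $-c\chi+Cf$. Indeed they are at most $-c\chi$ near $0$ and near infinity, and $f>0$ in between. Moreover $f''+zf'+2f=0$ in case 1, and $f''=(\alpha_1+z)f$ in case 2. Taylor's formula and \eqref{U} therefore give, for $y\ge0$ and $s$ large,
\begin{align*}
\mathcal P[s_{k+1}f(\cdot/s_{k+1})](y)&\le sf(z)+Cs^{-2}\chi(z),\\
\mathcal P[\chi(\cdot/s_{k+1})](y)&\le(1-cs^{-2})\chi(z)+Cs^{-2}f(z).
\end{align*}
Let $C_0$ be such that $|f(z)|\le C_0|z|$ on $\R$. We have $\E(y+Y_{k+1})_-\le C\varrho(y)$. So \eqref{rho} gives, for $C_1$ large,
\[
\mathcal P[C_0(\cdot)_--C_1\varrho](y)\le-C_1\varrho(y)+Cs^{-2}\chi(z).
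\]
Here we use $\varpi=1+O(s^{-2})$ when $y\le s$, and $\varrho(y)\le Cs^{-2}\chi(z)$ when $y>s$.

Now set
\[
\bar w_k(y)=s_kf(y/s_k)+b_k\chi(y/s_k)-C_1\varrho(y),\qquad b_k-b=(1-cs_k^{-2})(b_{k+1}-b)\ge0,
\]
with $b$ a large constant. Then $\bar w_k\ge s_kf(\cdot/s_k)$ on $[0,\infty)$, and $\bar w_k+C_0(\cdot)_-\ge w_k$ on $(-\infty,0)$. Suppose that $w_{k+1}\le M\bar w_{k+1}$ on $[0,\infty)$, with $M\ge1$. Then $w_{k+1}\le M(\bar w_{k+1}+C_0(\cdot)_-)$ on $\R$, and the three inequalities give
\[
w_k\le M(1+Cb_{k+1}s_k^{-3})\,\bar w_k\qquad\text{on }[0,\infty).
\]
In case 1 we take $b_k=b$. The statement follows because $\sum\ell_k^{-3}\le C$.

In case 2, we have $\sup w_k\le\max(C,e^{Cr^{-2}}\sup w_{k+1})$, so $w_k\le Cr$ for $k\ge k_+-r^2$. Start at $k=k_+-r^2$, and stop \eqref{FK} at $k_+$ or when $S_j<y/2$. Early stopping has probability at most $Ce^{-cy/r}$, and otherwise $\Pi\le Ce^{-cy/r}$. So $w_k(y)\le Cre^{-cy/r}$, and the induction can start with $b_k=Cr$. Since $\sum b_kr^{-3}\le C$, we obtain $w_k(y)\le Cr(1+y/r)^{-4}$ for all smaller $k$.

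Finally, apply \eqref{FK} and Lemma \ref{lem:strip} with $\ell^2=\min(r^2,k_+-k)$ and $k'=k+\ell^2$. We have $\Pi_\tau\le C$ and $\P(S_\tau\ge0)\le C(1+y)/\ell$. Hence $w_k(y)\le C+Cr(1+y)/\ell$. This bound is trivial if $y>\ell$ or if $\ell$ is bounded.
\end{proof}

Apply \eqref{N} with $p$ slightly smaller than $\theta_k$, once with $b=0$ and once with $b=\beta$. The lemma gives
\begin{equation}\label{N3}
N_k(y)\le CB_k^{1+\beta}e^{-c|y|},\qquad y\in\R,
\end{equation}
with $B_k$ replaced by $1$ in the final layer.

\subsection{Increments of the amplitude}

Integrating the one-step form of \eqref{FK} over the whole line gives
\begin{equation}\label{dual}
I_k^i=\int w_{k+1}(y)\,\E\big[(e^{U_k}\phi_k^i)(y-Y_{k+1})\big]dy-\int N_k\phi_k^i .
\end{equation}
For $k_-\le k<k_+$, by Taylor's formula and \eqref{U}, the expectation equals
\[
\Big(1-\frac{\sigma_k^2(\alpha_1-\alpha_i)}{2R_k^2}\Big)\phi^i_{k+1}(y)+R_k^{-2}\,\Xi_k^i(y/R_k).
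\]
The remainder satisfies $|\Xi_k^i(z)|\le C_i(1+z)^{-2}$ for $z\ge0$, and $|\Xi^i_k(y/R_k)|\le C_ie^{\theta_k|y|/2}$ for $y<0$. For $i=1$ and fixed $z$,
\[
\Xi_k^1=R_k^2\delta_{k+1}\psi_1'-\tfrac16\E(X_{k+1}^3)\psi_1'''+R_k^2(R_k-R_{k+1})(\psi_1-z\psi_1')+o(1),
\]
and the three coefficients converge to continuous functions of $t$ when $k/n\to t$.

Assume \eqref{entry}. Lemma \ref{lem:upper} and \eqref{N3} give
\begin{equation}\label{modes}
I_k^i=\Big(1-\frac{\sigma_k^2(\alpha_1-\alpha_i)}{2R_k^2}\Big)I_{k+1}^i+O(B_k^{1+\beta}),\qquad|A_k-A_{k+1}|\le CB_k^{1+\beta}/n .
\end{equation}
We have $B_k\le2$ for $k\le k_+-r^2$, and $\sum_{k>k_+-r^2}B_k^{1+\beta}\le Cr^2$. Therefore every subsequence has a further subsequence along which $A_k$ converges uniformly to a Lipschitz function $A(t)\ge0$, with $A(t_+)=\lim A_{k_+}$. Also, for $i\ge2$, we have $I_k^i=O(r^2)$ when $k/n\to t<t_+$.

\begin{lemma}\label{lem:final}
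If $t_+=1$, then \eqref{entry} holds.
\end{lemma}

\begin{proof}
The bound on $\sup w_{k_*}$ is in Lemma \ref{lem:upper}. In the final layer, the expectation in \eqref{dual} with $i=1$ is
\[
(\ell_k/\ell_{k+1})^3\big(\phi_{k+1}^1(y)+O(\ell_k^{-2}e^{\theta_ky_-/2})\big).
\]
Since $\|w_{k+1}\|_1\le C\ell_k^2$, \eqref{N3} gives $|I^1_k/\ell_k^3-I^1_{k+1}/\ell_{k+1}^3|\le C\ell_k^{-3}$. Summing, we get
\begin{equation}\label{cauchy}
\big|I^1_{k_*}/\ell_{k_*}^3-I^1_{n-j}/\ell_{n-j}^3\big|\le C/\ell_{n-j}.
\end{equation}
For fixed $j$, $I^1_{n-j}/\ell_{n-j}^3$ converges as $n\to\infty$, by Lemma \ref{lem:stab} and dominated convergence. As $\ell_{k_*}/R_{k_*}$ has a positive limit, $A_{k_*}$ converges.

To see that the limit is positive, let $\underline w$ solve the recursion with $\underline w_n(y)=c\,y\ind{0\le y<\ell_\circ}$, where $c$ is so small that $\underline u_n\le1$. It satisfies \eqref{cauchy}, with $C$ independent of $\ell_\circ$. Taking $j=0$, we find $\underline I^1_{k_*}/\ell_{k_*}^3\ge c/4-C/\ell_\circ$, which is positive for $\ell_\circ$ large. Finally $\underline u_k\le u_k(\cdot-\ell_\circ)$, so $\underline I^1_{k_*}\le C_{\ell_\circ}(I^1_{k_*}+r^2)$.
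\end{proof}

\subsection{The shape of the front}

\begin{lemma}\label{lem:profile}
Assume \eqref{entry}, and fix a subsequence as above. Let $k\ge k_-$ with $k/n\to t<t_+$, and write $A=A(t)$, $\theta=\theta(t)$. Then
\begin{gather}
w_k(R_kz)/R_k\to A\psi_1(z)\quad\text{locally uniformly in }z>0,\label{outer}\\
u_k(y)\to1-\E\exp\big(-AZ(t)e^{-\theta y}\big)\quad\text{for all }y\in\R.\label{inner}
\end{gather}
\end{lemma}

\begin{proof}
Write $R=R_k$. The functions $w_k(R\,\cdot)/R$ are bounded in $L^2(0,\infty)$. Their coordinates in the basis $(\psi_i)$ are $I_k^i/R^3+o(1)$. So they converge weakly to $A\psi_1$.

Start the walk from $Rz$, and stop \eqref{FK} at time $k+\eps R^2$ or when the walk leaves $[Rz/2,2Rz]$. Early stopping has probability $O(\eps)$. Also $\Pi_\tau=1+O(\eps)$, and the terms $N_j$ are $O(e^{-cR})$. Hence
\[
w_k(Rz)/R=R^{-1}\E_{k,Rz}\,w_{k+\eps R^2}(S_{k+\eps R^2})+O(\eps)+o(1).
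\]
By \eqref{LLT2} and weak convergence, the first term tends to the convolution of $A\psi_1\mathbf 1_{(0,\infty)}$ with the Gaussian density of variance $\eps\sigma(t)^2$. Letting $\eps\to0$ proves \eqref{outer}.

Next fix $y\ge0$, and use \eqref{FK} with the time $\tau$ of Lemma \ref{lem:strip}, where $\ell=\eps R$ and $k'=k+\eps R^2$. By \eqref{N3} the terms $N_j$ contribute $O(1)$. Again $\Pi_\tau=1+O(\eps)$, and $\E w_\tau(S_\tau)\le C(1+y)$. For $n$ large we bound $|w_\tau(S_\tau)-AS_\tau|$ as follows.
\begin{itemize}
\item If $S_\tau<0$ or $S_\tau>2\ell$, by $C+C\,\mathrm{dist}(S_\tau,[0,\ell])$.
\item If $\ell<S_\tau\le2\ell$, by $C\eps S_\tau$. This uses \eqref{outer} and $\psi_1(z)=z+O(z^2)$.
\item If $0\le S_\tau\le\ell$, by $C\ell$. Here $\tau=k'$, which has probability at most $C(1+y)/R$.
\end{itemize}
Lemma \ref{lem:strip} thus gives $|w_k(y)-Ay|\le C+C\eps(1+y)$, with $C$ independent of $\eps$. So $\limsup|w_k(y)-Ay|\le C$.

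Let $g_j$ be subsequential limits of $u_{k+j}$. By Lemma \ref{lem:stab} they solve the homogeneous recursion with law $\calL(t)$ and speed $a(t)=\kappa(t,\theta)/\theta$. We have just shown that $|e^{\theta y}g_j(y)-Ay|\le C$ for $y\ge0$, uniformly in $j$. With $y_v=y+a(t)|v|-V(v)$,
\[
1-g_0(y)=\E\prod_{|v|=j}(1-g_j(y_v)).
\]
As $j\to\infty$, $\sum e^{-\theta y_v}\to0$ and $\sum y_ve^{-\theta y_v}\to e^{-\theta y}Z(t)$ a.s. This proves \eqref{inner}.
\end{proof}

\begin{proposition}\label{prop:contact}
Under \eqref{entry}, $A_{k_-}$ converges to some $A>0$. Moreover \eqref{outer} and \eqref{inner} hold at $k=k_-$ along the full sequence.
\end{proposition}

\begin{proof}
Let $\mathcal U_t(y)=1-\E\exp(-Z(t)e^{-\theta y})$, where $\theta=\theta(t)$. Let $N^t$ be the corresponding nonlinear term, $N^t(y)=e^{\theta y}(\bar Q-Q)\mathcal U_t(y+a(t))$, computed for the law $\calL(t)$.

For $y\ge0$, the probability that some $y_v$ is negative is at most $e^{-\theta y}$. The sum $\sum_{|v|=j}y_ve^{-\theta y_v}$, restricted to the lines of descent that stay non-negative, has mean at most $(y+C)e^{-\theta y}$ by Lemma \ref{lem:strip}. By Fatou's lemma, $\mathcal U_t(y)\le C(1+y)e^{-\theta y}$. As in \eqref{N3}, it follows that $N^t(y)\le Ce^{-c|y|}$, uniformly in $t$.

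Take a subsequence as above, and let $k/n\to t<t_+$. By \eqref{inner} and Lemma \ref{lem:stab},
\[
N_k(y)\to AN^t\big(y-\theta^{-1}\log A\big)\quad\text{a.e.},
\]
the limit being $0$ if $A=0$. Also $\phi_k^1(y)\to y$. We insert this and \eqref{outer} in \eqref{dual}. Dominated convergence gives
\[
n(A_k-A_{k+1})\to c_1(t)A-\frac{2\dot\theta(t)}{\sigma(t)^2}A\int\Big(y+\frac{\log A}{\theta}\Big)N^t(y)\,dy .
\]
Here $c_1$ is a bounded function, determined by the limit of $\Xi_k^1$ and by the variation of $R_k^3$.

By \eqref{modes} we may sum over $k$. Thus $A$ solves, almost everywhere,
\[
-\dot A=A\big(c_2(t)-c_3(t)\log A\big),\qquad A(t_+)=\lim A_{k_+}>0,
\]
where $c_2,c_3$ are bounded and do not depend on the subsequence. This equation is linear in $\log A$. Its solution is therefore unique and stays positive.
\end{proof}

\section{Gaps and maximal displacement}\label{sec:gaps}

Fix a gap $(t_1,t_2)$, and write $k_i=nt_i$, $\theta=\theta_G$ and $\gamma=\gamma_G$. We set $k_1'=k_1+n^{0.7}$ and $k_2'=k_2-n^{0.7}$, and call $[k_1,k_1']$ and $[k_2',k_2]$ the two \emph{windows}. In the gap $\Pi$ is deterministic. It equals $n^\gamma$ over the whole gap, and $1+o(1)$ over each window.

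By non-degeneracy and \eqref{ek}, in the window at $k_i$,
\begin{equation}\label{parab}
\begin{aligned}
e_k&=(1+o(1))\,\theta\varkappa_i(k-k_i)^2/n+O(1)&&\text{if }t_i\in(0,1),\\
e_k&\ge c|k-k_i|-C&&\text{if }t_i\in\{0,1\},
\end{aligned}
\end{equation}
where $\varkappa_i=\sigma(t_i)^2\dot{\bar\theta}(t_i)/2>0$. Between the windows, $e_k\ge c\min_i(k-k_i)^2/n$.

\begin{proposition}\label{prop:gap}
Assume that $t_2=1$, or that the contact interval starting at $t_2$ satisfies \eqref{entry}.
\begin{enumerate}
\item If $t_1>0$, the contact interval ending at $t_1$ satisfies \eqref{entry}.
\item If $t_1=0$, there are $\omega,b>0$ such that $\limsup_n|w_0(y)-\omega|\le Ce^{-b\theta y}$ for all $y\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $w_{k_2}(y)\le B\min(1,e^{\theta y})$, with $B=C$ if $t_2=1$ and $B=Cr$ otherwise. Dropping the terms $N_j$ in \eqref{FK} gives $w_k(y)\le n^Ce^{\nu y+C\nu^2(k_2-k)}$ for small $\nu\ge0$. So \eqref{N} yields, for $b\in[0,\beta]$,
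\begin{equation}\label{N4}
N_k(y)\le n^C\exp\Big(C\nu^2(k_2-k)-be_k+\big((1+b)\nu-b\theta\big)y\Big).
\end{equation}
When $t_2=1$, the factor $n^C$ can be replaced by $C$ in the last window.

We also need two barriers, $y_j^\pm=-e_j/\theta\pm\log^2n$. By \eqref{N2}, $N_j$ restricted to $[y_j^+,\infty)$ is smaller than any power of $n$, both in $L^1$ and in $L^\infty$. The same holds for $w_j\le e^{e_j+\theta y}$ restricted to $(-\infty,y_j^-)$. Stop \eqref{FK} at either barrier, and recall that the walk preserves Lebesgue measure. For $k<k'$ in the gap we obtain
\begin{equation}\label{sandwich}
\E_{k,y}\big[\Pi_{k'}w_{k'}(S_{k'});S_j\ge y_j^+\ \forall j\big]-\mathrm{err}\le w_k(y)\le\E_{k,y}\big[\Pi_{k'}w_{k'}(S_{k'});S_j\ge y_j^-\ \forall j\big]+\mathrm{err},
\end{equation}
where the errors, as functions of $y$, are $o(1)$ in both norms.

Suppose $t_i\in(0,1)$. Run the walk, or its time reversal, through the window at $k_i$, starting from $zr$ at time $k_i$. For a.e.\ $z$, the probability that it stays above either barrier converges to
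\[
\mathfrak p_i(z)=\P\big(z+\sigma(t_i)\mathcal B_s\ge-\varkappa_is^2\ \ \forall s\ge0\big),
\]
where $\mathcal B$ is a standard Brownian motion. This is positive for $z>0$. The convergence follows from \eqref{parab} and Donsker's theorem on the first $Tr^2$ steps. The later steps contribute $O(T^{-3})$, by Kolmogorov's inequality on dyadic intervals.

\emph{Step 1: the mass at $k_2'$.} Let $t_2<1$. By Lemma \ref{lem:upper} and Proposition \ref{prop:contact}, $w_{k_2}(zr)/r$ converges on $(0,\infty)$ to a positive function $W$, and is at most $C(1+z)^{-4}$. Integrating \eqref{sandwich} and reversing time, we get
\[
r^{-2}\|w_{k_2'}\|_1\to\int_0^\infty W\mathfrak p_2\in(0,\infty).
\]

Let $t_2=1$. Use \eqref{N4} with $b$ small and $\nu\in\{0,2b\theta\}$. This gives $N_k(y)\le Ce^{-c|y|-c(n-k)}$ in the last window. Integrating \eqref{FK},
\[
\|w_{k_2'}\|_1=\|w_n\|_1-\sum_{k\ge k_2'}\|N_k\|_1+o(1).
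\]
The right-hand side converges, by Lemma \ref{lem:stab} and dominated convergence. To see that the limit is positive, replace $F_n$ by $\eps F_n$, which decreases the solution. The first term is then at least $c\eps$, and the sum is at most $C\eps^{1+b}$.

In both cases, $w_{k_2'}$ is bounded by the linear evolution of $w_{k_2}$. So all but a vanishing proportion of its mass lies in $[-n^{0.38},n^{0.38}]$.

\emph{Step 2: between the windows.} Let $|y|\le n^{0.38}$ and $k_1'\le k\le k_2'$. We claim that
\[
\E_{k_1',y}N_k(S_k)\le n^Ce^{-cn^{0.1}}.
\]
In the second half of the gap, use \eqref{N4} with $b=ce_k/(k_2-k)$ and $\nu=b\theta/(1+b)$. It gives $N_k\le n^C\exp(-ce_k^2/(k_2-k))$. In the first half, take $\nu=0$ and $b=ce_k/(k-k_1)$. The expectation is then at most $n^C\exp(-be_k+b\theta|y|+Cb^2(k-k_1))$, where $\theta|y|\le e_k/2$. The claim follows in both cases from the lower bound on $e_k$.

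By \eqref{FK} and \eqref{LLT2}, uniformly in $|y|\le n^{0.38}$,
\[
w_{k_1'}(y)=(1+o(1))\,n^\gamma\|w_{k_2'}\|_1\Big(2\pi n\int_{t_1}^{t_2}\sigma^2\Big)^{-1/2}.
\]
Similarly $\sup w_k\le Cn^{\gamma-1/2}\|w_{k_2'}\|_1$ for $k_1\le k\le k_1'$. By Step 1 and the definition of $\gamma_G$, the quantity $n^{\gamma-1/2}\|w_{k_2'}\|_1$ is equivalent to a positive constant times $r$ if $t_1>0$. It converges to a positive constant if $t_1=0$.

\emph{Step 3: arrival at $k_1$.} Let $t_1>0$. By Step 2, $\sup w_{k_1}\le Cr$. By \eqref{sandwich}, $w_{k_1}(zr)/r\to\omega\,\mathfrak p_1(z)$ for a.e.\ $z>0$, with $\omega>0$. Dominated convergence shows that $A_{k_1}$ has a positive limit. This is \eqref{entry}.

Let $t_1=0$. By Step 2, $\E_{0,y}w_{k_1'}(S_{k_1'})\to\omega>0$, and $w_k\le C$ in the first window. By \eqref{N2} and \eqref{parab}, for $b$ small,
\[
\sum_{k<k_1'}\E_{0,y}N_k(S_k)\le Ce^{-b\theta y}\sum_{k\ge0}e^{-cbk+Cb^2k}\le Ce^{-b\theta y}.
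\]
The second statement now follows from \eqref{FK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We go through the pieces from time $1$ down to time $0$. By Lemma \ref{lem:final} and Proposition \ref{prop:gap}, every contact interval satisfies \eqref{entry}.

If $0$ belongs to a contact interval, Proposition \ref{prop:contact} gives
\[
\P(M_n\le m_0+y)\to\E\exp\big(-AZ(0)e^{-\theta(0)y}\big),\qquad\text{with }A>0.
\]

Otherwise $\theta(0)<\bar\theta(0)$ and $\E Z(0)=1$. By Theorem \ref{thm:general}, every subsequential limit of $u_0$ has the form $1-\E\exp(-AZ(0)e^{-\theta(0)y})$, with $A\in[0,\infty]$. Multiply by $e^{\theta(0)y}$ and let $y\to\infty$. Proposition \ref{prop:gap} shows that $A=\omega\lim e^{-e_0}$. By \eqref{ek} this limit exists, so $A$ lies in $(0,\infty)$ and does not depend on the subsequence.

In both cases we conclude by \eqref{m0}, with $C^*=Ae^{\theta(0)C'}$.
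\end{proof}

\end{document}
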